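\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\allowdisplaybreaks

\title{A voting framework for multiple testing with side information\\ under unknown dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple testing procedures gain power when a machine learning algorithm rescores the hypotheses using side information. Those that accept an arbitrary learner and still control an error rate in finite samples require the true nulls to be independent, or the structure of their dependence to be known. We develop REVOTE (REscoring by VOTing and Estimating), which trains any learner on several subsets of the $m$ hypotheses and lets the fitted models vote. We show that (1) REVOTE controls the false discovery rate and the false discovery exceedance in finite samples when each true null depends arbitrarily on an unknown neighbourhood of $k$ hypotheses, with an extension to correlated Gaussian statistics, (2) it attains the power of the ideal rescoring whenever $k=o(m)$, and (3) its price for the dependence is optimal up to constants. Specifically, the error of a learner trained on a fraction $s$ of the hypotheses is multiplied by $(1-s)^{-k}$, and in the worst case no valid procedure can avoid this factor.
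\end{abstract}

\noindent\textbf{Keywords:} multiple hypothesis testing, side information, local dependence, FDR control, FDX control, competition

\section{Introduction}

A large-scale study typically ends with a list of discoveries selected from null hypotheses $H_1,\dots,H_m$. The list is judged by its false discovery proportion (FDP), the share of its members that are true nulls, taken to be zero for an empty list. One can control the false discovery rate, $\FDR=\EE(\FDP)\le\alpha$ \citep{BH95}, or the false discovery exceedance (FDX), $\PP(\FDP>\alpha)\le\gamma$.

Each hypothesis often comes with side information $\mathbf x_i$, and a model learned from the data can use it to improve the ranking of the hypotheses. The RESET procedure of \citet{FNK24} allows \emph{any} learner for this purpose and controls the FDR or the FDX in finite samples. Its guarantee, like those of AdaPT \citep{LF18} and Adaptive Knockoffs \citep{RC23}, assumes that the true nulls are independent.

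Real hypotheses are dependent: variants are in linkage disequilibrium, voxels share noise, and several spectra come from one peptide. This is particularly dangerous with a flexible learner, which can read a hidden label off a dependent neighbour. \citet{FNK24} met this problem. They observed that random forests can overshoot the FDR threshold, added heuristic safeguards, and removed two eQTL datasets from their main comparison. The known rigorous remedy is to keep dependent hypotheses on the same side of a split, which requires knowing which hypotheses are dependent.

In this paper, we show that this knowledge is unnecessary, and we determine the cost of doing without it. Suppose each true null has a neighbourhood of at most $k$ hypotheses and is independent of everything outside it. Split the hypotheses into $k+1$ folds in any way, and train one model on each fold. Every neighbourhood misses some fold, so every true null receives at least one honest score, although we do not know which. We therefore give each candidate discovery its lowest score and each negative control its highest. Our procedure, \emph{REVOTE}, develops this idea for general training sets. We prove the following.
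\begin{itemize}
\item REVOTE controls the FDR and the FDX in finite samples for every learner, given only the bound $k$ (Theorem~\ref{thm:valid}). With other constants it covers models in which no two hypotheses are independent, including Gaussian statistics with bounded correlation row sums (Theorem~\ref{thm:flip} and Proposition~\ref{prop:gauss}).
\item On every dataset, REVOTE recovers any large region with few enough decoys that the learner approximates (Theorem~\ref{thm:power}). In particular, unknown dependence has no first-order cost in power when $k=o(m)$ (Corollary~\ref{cor:oracle}).
\item The accuracy that REVOTE requires of the learner is, up to a constant factor, what every valid procedure must require in the worst case, and $k=o(m)$ is necessary (Theorem~\ref{thm:lower}). A randomized variant reaches the accuracy threshold exactly (Proposition~\ref{prop:exact}).
\end{itemize}

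\section{Background}

We review testing with side information in Section~\ref{sec:comp} and the existing treatments of dependence in Section~\ref{sec:dep}. Section~\ref{sec:related} credits the ideas that we borrow from other areas.

\subsection{Competition and p-value based testing with side information}
\label{sec:comp}

In a competition, $H_i$ has a winning score $W_i$ and a label $L_i\in\{\pm1\}$. It is called a \emph{target} if $L_i=1$ and a \emph{decoy} if $L_i=-1$. A p-value is put in this form by setting $L_i=1$ exactly when $p_i<1/2$, and $W_i=|\Phi^{-1}(p_i)|$. We call $X_i=(W_i,\mathbf x_i)$ the \emph{features} of $H_i$, and write $Y_i=(L_i,X_i)$, $Y=(Y_i)_{i\in[m]}$ and $Y_S=(Y_i)_{i\in S}$. The set $N\subseteq[m]$ of true nulls is fixed and unknown.

If the true null labels are independent and their odds of being a target are at most $\kappa$, then decoys estimate the number of false discoveries. Selective SeqStep+ (SSS+) of \citet{BC15} reports the targets above the lowest score cutoff at which
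\begin{equation}
\label{eq:sss}
\kappa\,(1+\#\text{decoys above the cutoff})\le\alpha\cdot\#\text{targets above the cutoff}.
\end{equation}
By default, RESET reveals each decoy to a learner with probability $1/2$ and disguises the others as targets. After the learner has rescored the hypotheses, the revealed decoys are discarded and \eqref{eq:sss} is applied with $\kappa$ doubled.

\subsection{Dependent data}
\label{sec:dep}

A small amount of dependence is enough to break this scheme. Let all hypotheses be true nulls, with $m/5$ independent uniform p-values each repeated five times. Consider the learner that gives the top score to every hypothesis whose $W_i$ is not shared by a revealed decoy. The top group contains about $m/2$ targets and $m/64$ disguised decoys, so RESET's estimate of its FDP tends to $1/16$. At $\alpha=0.1$ the FDR therefore tends to one.

\begin{table}[h]
\centering
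\small
\caption{\label{tab:methods}Guarantees of some procedures that use side information or allow dependence.}
\begin{tabular}{llll}
\hline
\textbf{Method} & \textbf{Learner} & \textbf{Dependence} & \textbf{Error control}\\
\hline
AdaPT, Adaptive Knockoffs & any & independent nulls & finite FDR\\
RESET & any & independent nulls & finite FDR or FDX\\
IHW & any & known independent folds & finite FDR\\
AdaFDR & mixture model & weak & asymptotic\\
IndBH & none & known graph & finite FDR\\
REVOTE & any & unknown graph & finite FDR and FDX\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:methods} summarizes the closest methods. Independent Hypothesis Weighting (IHW) allows arbitrary dependence inside folds that are known to be independent, at the cost of a logarithmic correction \citep{IH21}. IndBH \citep{NF25} controls the FDR under a known dependency graph, without side information. Conditional calibration \citep{FL22} needs a sufficiently specified joint distribution. \citet{LB19} bound the inflation of the FDR for weights from a class of limited complexity, and the guarantee of AdaFDR is asymptotic \citep{ZXZ19}.

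Most recently, \citet{Z26} showed that the threshold \eqref{eq:sss} can fail badly under dependence even without learning. His corrections, building on \citet{BCS20}, use information on the joint distribution of the labels, such as a bound on the odds of a true null label given \emph{all} the other data. Such a bound is the case $k=1$ of our Assumption~\ref{as:local}. In the example above those odds are infinite. We know of no earlier finite-sample guarantee for an arbitrary learner under an unknown dependency graph.

\subsection{Related work in robust learning and concentration}
\label{sec:related}

Combining models fitted on disjoint subsets goes back at least to the sample-and-aggregate method of \citet{NRS07}. \citet{LeF21} and \citet{JCG21} use votes over folds and over subsamples to certify predictions against data poisoning. We use the same device, with the neighbours of a true null in the role of poisoned training points. Other forms of stability have been used for inference from dependent data by \citet{KSS22} and \citet{CL25}.

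The proof of Lemma~\ref{lem:key} combines graph colouring, as in \citet{J04}, with an exponential supermartingale like that of \citet{KR20}. Assumption~\ref{as:flip} resembles the coupling behind the Wasserstein mechanism of \citet{SWC17}. The recursion in the proof of Theorem~\ref{thm:flip} is modelled on the one used for bounded size-bias couplings \citep{AB15}.

\section{Methods}

\subsection{REVOTE}

REVOTE takes the data $Y$, a level $\alpha\in(0,1)$ and three positive constants $\theta$, $\lambda$ and $c$, which are specified in Theorems~\ref{thm:valid} and~\ref{thm:flip}.

\begin{enumerate}
\item Independently of the data, choose a \emph{design}: a probability distribution $\Pi$ on training sets $S\subseteq[m]$. Define
\[
\theta_j(\Pi):=\min_{|K|\le j}\Pi(S\cap K=\emptyset).
\]
If $\Pi$ is uniform over $F$ disjoint folds, then $\theta_j\ge1-j/F$. If $S$ includes each hypothesis independently with probability $s$, then $\theta_j=(1-s)^j$ for $j\le m$.
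\item For each $S$ in the support of $\Pi$, train the learner on $Y_S$ and compute a real score $f_S(i)$ for each $i\notin S$. We require only that $f_S(i)$ be a measurable function of $(Y_S,X_i)$. This function may depend on $S$, on $i$, and on anything that is held fixed, such as a random seed or, if we condition on it, all of the side information.
\item For a cutoff $t\in\mathbb R$, tally the votes for and against each hypothesis:
\[
u_i^+(t):=\frac{\Pi(i\notin S,\ f_S(i)\ge t)}{\theta},\qquad
u_i^-(t):=\frac{\Pi(i\notin S,\ f_S(i)<t)}{\theta}.
\]
\item Form a candidate list and an estimate of its number of false discoveries:
\begin{align}
R_t&:=\{i:L_i=1,\ u_i^-(t)<1/2\},\nonumber\\
\widehat V_t&:=c+\lambda\sum_{i:L_i=-1}\min\{1,2u_i^+(t)\}+\sum_{i\in R_t}u_i^-(t).\label{eq:vhat}
\end{align}
\item The lists $R_t$ are nested. Report the largest one for which $\widehat V_t\le\alpha|R_t|$, and nothing if there is none.
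\end{enumerate}

\subsection{Relationship to RESET}

With $k+1$ folds and $\theta=1/(k+1)$, the tallies are integers and the last sum in \eqref{eq:vhat} vanishes. A target then belongs to $R_t$ when its minimum out-of-fold score is at least $t$, and a decoy is counted when its maximum is. In this case REVOTE, like RESET, is a rescoring followed by a rule of the form \eqref{eq:sss}. With more folds a few dissenting models are tolerated, and the last sum pays for them. Unlike RESET, REVOTE discards no decoys, and it is deterministic once the folds and the learner are fixed.

\subsection{REVOTE controls the FDR and FDX}

\begin{assumption}
\label{as:local}
For each $i\in N$ there is a fixed set $K_i\subseteq[m]$, with $i\in K_i$ and $|K_i|\le k$, such that almost surely
\[
\PP\big(L_i=1\mid X_i,Y_{[m]\setminus K_i}\big)\le\kappa\,\PP\big(L_i=-1\mid X_i,Y_{[m]\setminus K_i}\big).
\]
\end{assumption}

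The user supplies $k$ and $\kappa>0$, but not the sets $K_i$. These sets may overlap and may contain false nulls, and the dependence among the false nulls is unrestricted. RESET assumes that the true null labels are conditionally independent with $\PP(L_i=1)\le c_0$, which implies Assumption~\ref{as:local} with $k=1$ and $\kappa=c_0/(1-c_0)$. In the p-value setting, suppose that given $\mathbf x$ each true null $p_i$ has a non-decreasing density and is independent of the p-values outside $K_i$. Given $W_i$, the smaller of the two possible values of $p_i$ is then no more likely than the larger, so the assumption holds with $\kappa=1$.

The next lemma compares targets with decoys using only their honest votes. These votes cannot be computed, since they involve $K_i$, but REVOTE's tallies bound them from both sides.

\begin{lemma}
\label{lem:key}
Suppose Assumption~\ref{as:local} holds and $0<\theta\le\theta_k(\Pi)$. For $\eta>0$ let
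\[
\lambda:=(1+\eta)\kappa,\qquad a:=\frac{\eta}{(1+\eta)(1+\kappa)},
\]
and for $i\in N$ let $v_i(t):=\Pi(f_S(i)\ge t\mid S\cap K_i=\emptyset)$. There is a random variable $Z\ge0$, with $\EE(Z-z)_+\le e^{-z}$ for all $z\ge0$, such that for all $t$,
\[
\sum_{i\in N:L_i=1}v_i(t)\le\lambda\sum_{i\in N:L_i=-1}v_i(t)+\frac{(2k-1)Z}{a\theta}.
\]
\end{lemma}

\begin{proof}
Join distinct $i,l\in N$ by an edge if $l\in K_i$ or $i\in K_l$. Any $n$ vertices span at most $(k-1)n$ edges, so every subgraph has a vertex of degree at most $2k-2$. By induction, $N$ can be partitioned into $2k-1$ classes, some possibly empty, with no edge inside a class.

Let $\xi_i:=\one\{L_i=1\}-\lambda\one\{L_i=-1\}$ and $w_i:=\theta/\Pi(S\cap K_i=\emptyset)\in(0,1]$. For a training set $S$ and a class $I$, let $I_S:=\{i\in I:S\cap K_i=\emptyset\}$ and
\[
M_{S,I}:=\sup_t\sum_{i\in I_S}w_i\,\xi_i\,\one\{f_S(i)\ge t\}\ \ge0.
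\]
We claim that $\PP(aM_{S,I}\ge z)\le e^{-z}$.

Fix $i\in I_S$. Both $S$ and $I_S\setminus\{i\}$ lie outside $K_i$. Hence the probabilities $q_\pm$ of $L_i=\pm1$ given $(X_i,Y_S,Y_{I_S\setminus\{i\}})$ satisfy $q_+\le\kappa q_-$. For $0\le b\le a$, the conditional expectation of $e^{b\xi_i}-1$ is therefore at most
\[
q_-\big[\kappa(e^b-1)-(1-e^{-\lambda b})\big]\le q_-\Big[\frac{\kappa b}{1-b}-\frac{\lambda b}{1+\lambda b}\Big]\le0,
\]
where the last step uses $a=(\lambda-\kappa)/(\lambda(1+\kappa))<1$. Now condition on $Y_S$ and on the features of $I_S$. This fixes the scores $f_S(i)$, $i\in I_S$. Reveal the labels of $I_S$ in decreasing order of score, breaking ties by index. By the last display, the partial products of $e^{aw_i\xi_i}$ form a non-negative supermartingale that starts at one. Its maximum is at least $e^{aM_{S,I}}$, so Ville's inequality proves the claim.

Define
\[
Z:=\frac1{2k-1}\sum_I\sum_S\Pi(S)\,aM_{S,I}.
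\]
This is a convex combination of variables that each satisfy $\EE(aM_{S,I}-z)_+\le e^{-z}$. By Jensen's inequality $Z$ does too, whatever their joint distribution. Finally, for every $t$,
\[
\theta\sum_{i\in N}\xi_iv_i(t)=\sum_I\sum_S\Pi(S)\sum_{i\in I_S}w_i\,\xi_i\,\one\{f_S(i)\ge t\}\le\frac{(2k-1)Z}{a}.\qedhere
\]
\end{proof}

We can now state our main guarantee. Its proof, and all later proofs, are in Appendix~\ref{app:proofs}.

\begin{theorem}
\label{thm:valid}
In the setting of Lemma~\ref{lem:key}, let $\gamma\in(0,1)$ and
\[
c:=\frac{(2k-1)\log(e/\gamma)}{a\theta}.
\]
For every learner, with probability at least $1-\gamma$ we have $|R_t\cap N|\le\widehat V_t$ for all $t$. Moreover, REVOTE satisfies
\[
\PP(\FDP>\alpha)\le\gamma\qquad\text{and}\qquad\FDR\le(1+\gamma/e)\,\alpha .
\]
\end{theorem}

A single run at level $\alpha/(1+\gamma/e)$ thus controls both error rates at $\alpha$. With $2k$ folds we can take $\theta=1/2$. The learner is then fitted $2k$ times, and for fixed $\eta$ and $\kappa$ the offset $c$ has order $k\log(e/\gamma)$, regardless of $m$.

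\subsection{Dependence without exact independence}

In many models every pair of hypotheses is dependent, although most pairs only weakly. We cover these models by letting the neighbourhood be random. Call a dataset $y'$ a \emph{$k$-flip of $y$ at $i$} if the $i$th label is $+1$ in $y$ and $-1$ in $y'$, the $i$th features agree, and $y$ and $y'$ differ in at most $k$ of their $m$ entries.

\begin{assumption}
\label{as:flip}
For each $i\in N$ there are, possibly on a larger probability space, a random dataset $Y^{(i)}$ and an event $G_i\subseteq\{L_i=1\}$ on which $Y^{(i)}$ is a $k$-flip of $Y$ at $i$. They satisfy
\[
\PP\big(G_i,\ Y^{(i)}\in\cdot\,\big)\le\kappa\,\PP(Y\in\cdot\,)\quad\text{for all }i\in N,
\qquad\sum_{i\in N}\PP\big(\{L_i=1\}\setminus G_i\big)\le\delta .
\]
\end{assumption}

Assumption~\ref{as:local} implies this one with $\delta=0$: draw $Y^{(i)}$ from the conditional distribution of $Y$ given $X_i$, $Y_{[m]\setminus K_i}$ and a negative $i$th label. Under the weaker assumption no fixed training set need be honest for a given true null, so Lemma~\ref{lem:key} is unavailable. Nevertheless, REVOTE remains valid with different constants.

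\begin{theorem}
\label{thm:flip}
Suppose Assumption~\ref{as:flip} holds. For $\eta\in(0,1]$ and $\gamma\in(0,1)$ let
\[
J:=1+\lceil\log_{1+\eta}(m+1)\rceil,\qquad r:=\lceil\log_{1+\eta}(J/\gamma)\rceil,\qquad\gamma':=\gamma+\frac{2\delta}{\eta^2\kappa rk}.
\]
Take $0<\theta\le\theta_{2rk+1}(\Pi)$, $\lambda:=(1+\eta)^2\kappa$ and $c:=(1+\lambda)rk$. For every learner, with probability at least $1-\gamma'$ we have $|R_t\cap N|\le\widehat V_t$ for all $t$. Hence REVOTE satisfies $\PP(\FDP>\alpha)\le\gamma'$ and $\FDR\le\alpha+\gamma'$.
\end{theorem}

\begin{proposition}
\label{prop:gauss}
Fix the side information, and let the $p_i$ be one-sided or two-sided p-values computed from a $\mathcal N(\mu,\Sigma)$ vector, where $\Sigma$ is a correlation matrix and $\mu_i=0$ for $i\in N$. Suppose that $\Sigma\succeq\sigma^2I$ with $\sigma>0$, and that $\sum_{l\ne i}|\Sigma_{il}|\le\rho$ for all $i\in N$. For any $\delta\in(0,1)$, Assumption~\ref{as:flip} holds with $\kappa=1$ and
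\[
k=\big\lceil 2\rho\sqrt\ell/\sigma+\ell\,\big\rceil,\qquad\ell:=\log(2m/\delta).
\]
\end{proposition}

The eigenvalue condition can always be arranged by adding a little independent Gaussian noise to the statistics and restandardizing. Taking $\delta=\gamma\eta^2/2$ gives $\gamma'\le2\gamma$, and $4rk+2$ folds allow $\theta=1/2$. For fixed $\eta$, $\gamma$ and $\sigma$, the number of folds and the offset are then $O\big((\rho\sqrt{\log m}+\log m)\log\log m\big)$. Nothing about $\Sigma$ is used beyond $\rho$ and $\sigma$.

\section{Power}

We compare REVOTE with an arbitrary region $O\subseteq[m]$, which may depend on the data and on the unknown truth. Let $T_O$ and $D_O$ be the numbers of targets and decoys in $O$. The error of the learner at cutoff $t$ is the average number of held-out hypotheses that it places on the wrong side of $O$:
\[
\Err:=\sum_S\Pi(S)\,\#\big\{i\notin S:\ \one\{f_S(i)\ge t\}\ne\one\{i\in O\}\big\}.
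\]

\begin{theorem}
\label{thm:power}
Let $0<\theta\le\theta_1(\Pi)$. On every dataset, if some $O$ and $t$ satisfy
\begin{equation}
\label{eq:power}
\lambda D_O+c+(3+2\lambda)\frac{\Err}{\theta}\le\alpha T_O,
\end{equation}
then REVOTE reports all but at most $2\Err/\theta$ of the targets in $O$.
\end{theorem}

This holds with the constants of either Theorem~\ref{thm:valid} or Theorem~\ref{thm:flip}, and it covers sparse problems. For example, use Theorem~\ref{thm:valid} with $2k$ folds, and suppose that $\kappa D_O\le\alpha'T_O$ with $(1+\eta)\alpha'<\alpha$. If $k$ and $\Err$ are both $o(T_O)$, then REVOTE reports a fraction $1-o(1)$ of the targets in $O$, however small $T_O/m$ is.

A universally consistent learner gives the power of the ideal rescoring with no model for the side information.

\begin{corollary}
\label{cor:oracle}
Fix $\alpha$, $\gamma$ and $\kappa$, and let $k=o(m)$ as $m\to\infty$. There is a version of REVOTE, with the constants of Theorem~\ref{thm:valid}, that has the following property. Suppose the $Y_i$ have a common distribution $P$ on $\{\pm1\}\times\mathbb R^p$ that does not change with $m$, and each $Y_i$ is independent of $Y_{[m]\setminus K_i}$ for some $K_i\ni i$ with $|K_i|\le k$. Let $\varphi(X):=P(L=1\mid X)$. If $P(\varphi(X)=t)=0$ and
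\[
\kappa\,P\big(L=-1,\ \varphi(X)\ge t\big)<\alpha\,P\big(L=1,\ \varphi(X)\ge t\big),
\]
then REVOTE reports all but $o_{\PP}(m)$ of the targets with $\varphi(X_i)\ge t$.
\end{corollary}

The displayed condition is the population form of \eqref{eq:sss} for the ideal score $\varphi$, with a strict inequality. The benchmark is therefore what SSS+ would report if $P$ were known and the hypotheses were independent.

\section{Optimality}

Condition~\eqref{eq:power} charges for the dependence twice: through the offset $c$, and by dividing the learner's error by $\theta$. We show that both charges are unavoidable.

Consider any procedure, possibly randomized, that maps the data to a list $R$. Call it \emph{$k$-valid} if under every distribution satisfying Assumption~\ref{as:local} with $\kappa=1$ it controls the FDR at $\alpha$, or if under every such distribution it controls the FDX at $(\alpha,\gamma)$ with $\alpha<1/2$. Put $\beta:=\alpha$ in the first case and $\beta:=\gamma$ in the second. Call a distribution \emph{ideal with signal set $O$} if the features are fixed, $O$ is the set of false nulls, all of them are targets, and the other labels are independent fair coins. Ideal distributions satisfy RESET's assumption.

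\begin{theorem}
\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $j\ge1$ be an integer. Under an ideal distribution with $|O|\le jk$, every $k$-valid procedure has $\PP(R\ne\emptyset)\le2^j\beta$.
\item Let $k\ge2$ divide $m$. There are a learner with scores in $\{0,1\}$ and a random ideal distribution with $T_O\sim\mathrm{Binomial}(m/k,1/3)$ that have the following properties. The learner gives score $1$ only to members of $O$, and for every permutation-invariant design, at $t=1$,
\[
\Err=\theta_k(\Pi)\,T_O.
\]
Yet every $k$-valid procedure has $\PP(R\ne\emptyset)\le2\beta$, averaged over the random distribution.
\end{enumerate}
\end{theorem}

Part (i) shows that, as $\gamma\to0$, FDX control needs at least order $k\log(1/\gamma)$ signals. This matches the offset of Theorem~\ref{thm:valid} with $2k$ folds. With $j=1$ it also shows that $k=o(m)$ is necessary in Corollary~\ref{cor:oracle} when $\beta<1/2$. Indeed, if $k\ge\varepsilon m$, let the side information flag each hypothesis with probability $\varepsilon/2$, and let $O$ be the flagged set.

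Part (ii) identifies the required accuracy. When $D_O=0$ and $T_O\ge2c/\alpha$, Theorem~\ref{thm:power} with $\theta=\theta_k$ applies as soon as $\Err/T_O\le\alpha\theta_k/(6+4\lambda)$. At $\Err/T_O=\theta_k$, every valid procedure can be powerless, however large $T_O$ is. For a learner trained on a fraction $s$ of the hypotheses, the critical relative error thus has order $(1-s)^k$.

In particular, for bounded $k$ any consistent learner can be certified at any fixed $s<1$. If $sk\to\infty$, then the learner of part (ii) is consistent and no procedure can certify it. A guarantee for all consistent learners therefore needs $s=O(1/k)$, which corresponds to at least order $k$ folds.

For the FDR, randomization removes the constant factor between the two thresholds.

\begin{proposition}
\label{prop:exact}
Use the assumption and constants of Theorem~\ref{thm:valid}. For each target let $q_i(t):=(1-u_i^-(t))_+$, and let $Q_t$ be the sum of these numbers. Among the cutoffs with
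\[
c+\lambda\sum_{i:L_i=-1}\min\{1,u_i^+(t)\}\le\alpha(Q_t-1),
\]
choose one that maximizes $Q_t$, and report each target independently with probability $q_i(t)$. Report nothing if no cutoff qualifies. This procedure has $\FDR\le(1+\gamma/e)\alpha$.

Suppose that at some cutoff no decoy has a positive tally $u_i^+(t)$, and that $\Err\le(1-\varepsilon)\theta T_O$ with $\varepsilon T_O\ge1+c/\alpha$. Then, given the data, the expected number of reported targets in $O$ is at least $\varepsilon T_O$.
\end{proposition}

\section{Discussion}

RESET showed that finite-sample error control need not restrict the learner. Our results show that it also need not assume independence or a known dependency graph. A bound on the size of the neighbourhoods suffices. The cost is an offset proportional to that size and a factor $1/\theta_k$ on the learner's error, and both are negligible in the regime of Corollary~\ref{cor:oracle}.

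The bound $k$ must come from outside the data. The proof of Theorem~\ref{thm:lower}(ii) constructs an independent model and a dependent one that generate identically distributed data. A user who is unsure of $k$ can report the list for several values as a sensitivity analysis. Our guarantees are not useful under a strong factor shared by most of the hypotheses, where $k$ has order $m$.

Our analysis is theoretical, and we have not tuned the constants or run experiments. With $\kappa=1$, $k=5$, $\eta=1/4$, $\gamma=0.1$ and ten folds, the offset in Theorem~\ref{thm:valid} is about $600$. As it stands, REVOTE is therefore suited to studies with many thousands of discoveries.

Two questions remain. First, our lower bound concerns the worst learner, and a specific stable learner may be certifiable more cheaply. Second, we do not know whether the additional factor $r$ in Theorem~\ref{thm:flip} is needed under Assumption~\ref{as:flip}.

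\appendix

\section{Proofs}
\label{app:proofs}

\subsection{REVOTE controls the FDR and FDX}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Let $i\in N$. Since $i\in K_i$ and $\Pi(S\cap K_i=\emptyset)\ge\theta$,
\begin{equation}
\label{eq:sandwich}
1-u_i^-(t)\le v_i(t)\le\min\{1,u_i^+(t)\}.
\end{equation}
Let $z_0:=\log(e/\gamma)\ge1$, so that the last term in Lemma~\ref{lem:key} equals $cZ/z_0$. By \eqref{eq:sandwich} and the lemma, for all $t$,
\begin{align*}
|R_t\cap N|&\le\sum_{i\in R_t}u_i^-(t)+\sum_{i\in N:L_i=1}v_i(t)\\
&\le\widehat V_t+c\,\frac{Z-z_0}{z_0}\ \le\ \widehat V_t\,\big(1+(Z-z_0)_+\big),
\end{align*}
where the last step uses $c\le\widehat V_t$. The simultaneous bound therefore holds when $Z\le z_0$, and
\[
\PP(Z>z_0)\le\EE(Z-z_0+1)_+\le e^{1-z_0}=\gamma .
\]
A reported list has $\widehat V_t\le\alpha|R_t|$, so $\FDP\le\alpha(1+(Z-z_0)_+)$. This gives the FDX bound. It also gives the FDR bound, because $\EE(Z-z_0)_+\le\gamma/e$.
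\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
We flip $r$ true null targets in succession. A flip can move the scores of all the hypotheses, so we use a nested sequence of score intervals and pass to the next interval after each flip.

\emph{Step 1: nested intervals.} For $|K|\le2rk$, let $\Pi_{i,K}$ be the restriction of $\Pi$, not renormalized, to the sets $S$ that are disjoint from $K\cup\{i\}$. Its mass is at least $\theta$. Define
\[
A_i^K:=\min\{t:\Pi_{i,K}(f_S(i)\le t)\ge\theta/2\},\qquad
B_i^K:=\max\{t:\Pi_{i,K}(f_S(i)\ge t)\ge\theta/2\}.
\]
A median of $f_S(i)$ under $\Pi_{i,K}$ belongs to both sets, so $A_i^K\le B_i^K$. Enlarging $K$ can only increase $A_i^K$ and decrease $B_i^K$. For $0\le j\le r$ let
\[
A_{i,j}:=\max_{|K|\le jk}A_i^K,\qquad B_{i,j}:=\min_{|K|\le jk}B_i^K .
\]
Since $A_i^K\le A_i^{K\cup K'}\le B_i^{K\cup K'}\le B_i^{K'}$, we have $A_{i,j}\le B_{i,j}$.

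Let $y$ and $y'$ differ only on a set $K'$ with $|K'|\le k$, and let their $i$th features agree. Then $A_i^{K\cup K'}$ and $B_i^{K\cup K'}$ take the same values at $y$ and at $y'$. Hence, for $j<r$,
\begin{equation}
\label{eq:nest}
A_{i,j}(y)\le A_{i,j+1}(y')\le B_{i,j+1}(y')\le B_{i,j}(y).
\end{equation}

\emph{Step 2: the effect of one flip.} Let $D_j(y,t)$ be the number of decoys $l$ of $y$ with $B_{l,j}(y)\ge t$. It is non-increasing in $t$. Applying \eqref{eq:nest} to the unchanged entries gives
\begin{equation}
\label{eq:D}
D_{j+1}(y',t)\le D_j(y,t)+k.
\end{equation}
Fix a real $d\ge0$ and define, with all labels and scores taken from $y$,
\begin{align*}
\mathcal T_j(y)&:=\{i\in N:L_i=1,\ D_j(y,A_{i,j})\le d+jk\},\qquad V_j(y):=|\mathcal T_j(y)|,\\
\mathcal D_j(y)&:=\{i:L_i=-1,\ D_j(y,B_{i,j})\le d+jk\}.
\end{align*}
If $i$ minimizes $B_{i,j}$ over $\mathcal D_j(y)$, then $D_j(y,B_{i,j})$ counts every member of this set. Thus $|\mathcal D_j(y)|\le d+rk$.

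Now let $j<r$ and $i\in\mathcal T_j(y)$, and let $y'$ be a $k$-flip of $y$ at $i$. By \eqref{eq:nest} and \eqref{eq:D},
\[
D_{j+1}\big(y',B_{i,j+1}(y')\big)\le D_{j+1}\big(y',A_{i,j}(y)\big)\le d+(j+1)k.
\]
In the same way, every member of $\mathcal T_j(y)$ whose entry is unchanged belongs to $\mathcal T_{j+1}(y')$. Therefore
\begin{equation}
\label{eq:flip}
i\in\mathcal D_{j+1}(y')\qquad\text{and}\qquad V_{j+1}(y')\ge V_j(y)-k.
\end{equation}

\emph{Step 3: a recursion.} Let $h:=(1+\eta)\kappa(d+rk)$, $E_j:=\{y:V_j(y)\ge h+(r-j)k\}$ and $\pi_j:=\PP(Y\in E_j)$. For $j<r$, by \eqref{eq:flip} and Assumption~\ref{as:flip},
\begin{align*}
h\,\pi_j&\le\sum_{i\in N}\PP\big(i\in\mathcal T_j(Y),\ Y\in E_j\big)\\
&\le\delta+\sum_{i\in N}\PP\big(G_i,\ i\in\mathcal D_{j+1}(Y^{(i)}),\ Y^{(i)}\in E_{j+1}\big)\\
&\le\delta+\kappa\sum_{i\in N}\PP\big(i\in\mathcal D_{j+1}(Y),\ Y\in E_{j+1}\big)\ \le\ \delta+\kappa(d+rk)\,\pi_{j+1}.
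\end{align*}
That is, $\pi_j\le\pi_{j+1}/(1+\eta)+\delta/h$. Since $\pi_r\le1$,
\begin{equation}
\label{eq:tail}
\PP\big(V_0(Y)\ge(1+\eta)\kappa(d+rk)+rk\big)\le(1+\eta)^{-r}+\frac{\delta}{\eta\kappa(d+rk)}.
\end{equation}

\emph{Step 4: all cutoffs at once.} Apply \eqref{eq:tail} to the $J$ values of $d$ given by $d+rk=(1+\eta)^nrk$, $n=0,\dots,J-1$. The smallest is $0$ and the largest is at least $m$. The right-hand sides add up to at most
\[
J(1+\eta)^{-r}+\frac{(1+\eta)\delta}{\eta^2\kappa rk}\le\gamma'.
\]
Suppose that none of these $J$ events occurs. Given $t$, let $D:=D_0(Y,t)$, and take the smallest of the values $d$ with $d\ge D$. Then $d+rk\le(1+\eta)(D+rk)$. If $i\in R_t$, then $u_i^-(t)<1/2$, so $A_{i,0}\ge t$. Hence $R_t\cap N\subseteq\mathcal T_0(Y)$, and
\[
|R_t\cap N|\le(1+\eta)^2\kappa(D+rk)+rk=c+\lambda D .
\]
Each decoy $l$ counted by $D$ has $u_l^+(t)\ge1/2$, and so has weight one in \eqref{eq:vhat}. Thus $c+\lambda D\le\widehat V_t$. On this event a reported list has $\FDP\le\alpha$, and otherwise $\FDP\le1$.
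\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $z\sim\mathcal N(\mu,\Sigma)$ be the vector of statistics, and fix $i\in N$. Let $z_i^*$ be the value whose p-value is $1-p_i$. For a one-sided test $z_i^*=-z_i$, and for a two-sided test we take the solution with the sign of $z_i$. In both cases $z_i^*$ is standard normal, it has the same winning score as $z_i$ and the opposite label, and $|z_i-z_i^*|\le2|z_i|$ when $L_i=1$.

The conditional covariance of $(z_l)_{l\ne i}$ given $z_i$ is the inverse of a principal submatrix of $\Sigma^{-1}$, so it is at least $\sigma^2I$. We can therefore write
\[
z_l=\mu_l+\Sigma_{il}z_i+\zeta_l+\sigma\epsilon_l,\qquad l\ne i,
\]
where $z_i$, the Gaussian vector $\zeta$ and the standard normal variables $\epsilon_l$ are independent. Put $z_i':=z_i^*$. Given $(z_i,\zeta)$, and independently for each $l\ne i$, draw $z_l'\sim\mathcal N(\mu_l+\Sigma_{il}z_i^*+\zeta_l,\sigma^2)$ from a maximal coupling with $z_l$. Then $z'$ has the same distribution as $z$. Let $Y^{(i)}$ be the dataset computed from $z'$, and let $C:=\#\{l\ne i:z_l'\ne z_l\}$.

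Given $(z_i,\zeta)$, the events $\{z_l'\ne z_l\}$ are independent, with probabilities at most $|\Sigma_{il}||z_i-z_i^*|/(\sigma\sqrt{2\pi})$. If $L_i=1$ and $|z_i|\le\sqrt{2\ell}$, these add up to at most $\nu:=2\rho\sqrt\ell/(\sigma\sqrt\pi)$. Since $e-1<\sqrt\pi$, Markov's inequality for $e^C$ gives
\[
\PP(C\ge k\mid z_i,\zeta)\le e^{(e-1)\nu-k}\le e^{-\ell}.
\]
Also $\PP(|z_i|>\sqrt{2\ell})\le e^{-\ell}$. On $G_i:=\{L_i=1,\ C\le k-1\}$ the dataset $Y^{(i)}$ is a $k$-flip of $Y$ at $i$, and $\PP(\{L_i=1\}\setminus G_i)\le2e^{-\ell}=\delta/m$. The remaining condition holds with $\kappa=1$ because $Y^{(i)}$ has the distribution of $Y$.
\end{proof}

\subsection{Power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $e_i:=u_i^-(t)$ for $i\in O$ and $e_i:=u_i^+(t)$ for $i\notin O$. Then $\sum_ie_i=\Err/\theta$. A target in $O\setminus R_t$ has $e_i\ge1/2$, so there are at most $2\Err/\theta$ such targets.

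We have $u_i^+(t)+u_i^-(t)\ge1$, because $\theta\le\theta_1(\Pi)$. For $i\in R_t$ this gives $u_i^-(t)<1/2<u_i^+(t)$, so $u_i^-(t)\le e_i$. For a decoy, $\min\{1,2u_i^+(t)\}\le\one\{i\in O\}+2e_i$. By \eqref{eq:power},
\[
\widehat V_t\le c+\lambda D_O+(1+2\lambda)\frac{\Err}{\theta}\le\alpha T_O-\frac{2\Err}{\theta}\le\alpha|R_t|.
\]
The reported list therefore contains $R_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
By \citet{S77}, there are nearest-neighbour estimates $\hat\varphi_n$, based on $n$ independent draws from $P$, such that $\EE|\hat\varphi_n(X)-\varphi(X)|\to0$ for every $P$, where $X$ is a further independent draw. Use them as the learner. Let $n:=\lfloor(m/k)^{1/3}\rfloor$ and $\eta:=1/n$. For large $m$ we have $2kn\le m$. Draw $2k$ disjoint sets of size $n$ uniformly at random, let $\Pi$ be uniform over them, and take $\theta=1/2$. Then $\lambda\to\kappa$ and $c=O(kn)=o(m)$.

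Let $O:=\{i:\varphi(X_i)\ge t\}$. The variances of $T_O$ and $D_O$ are at most $mk=o(m^2)$. Hence $T_O/m$ and $D_O/m$ converge in probability to $P(L=1,\varphi(X)\ge t)$ and $P(L=-1,\varphi(X)\ge t)$.

Consider a uniformly random set $S$ of size $n$ and a uniformly random $i\notin S$. The probability that one of these $n+1$ indices lies in the neighbourhood of another is at most $(n+1)nk/(m-1)\to0$. If none does, their entries are independent draws from $P$. Therefore
\[
\EE(\Err)/m\le o(1)+\PP\big(\one\{\hat\varphi_n(X)\ge t\}\ne\one\{\varphi(X)\ge t\}\big)\to0,
\]
using $P(\varphi(X)=t)=0$. Thus \eqref{eq:power} holds with probability tending to one, and Theorem~\ref{thm:power} applies.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Split $O$ into at most $j$ blocks of size at most $k$. Consider the distribution with the same features in which every hypothesis is a true null, the labels of each block equal one fair coin, and all other labels are fair coins, with all coins independent. It satisfies Assumption~\ref{as:local}. Any non-empty list has $\FDP=1$, so a $k$-valid procedure reports one with probability at most $\beta$. The block coins are all positive with probability at least $2^{-j}$, and given this event the data follow the ideal distribution. The bound follows.

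(ii) Partition $[m]$ into cells of size $k$, each with one \emph{head} and $k-1$ \emph{witnesses}. The side information records this structure. Heads have $W_i=0$, and the witnesses in a cell share a value $W\in\{0,1\}$. We define two families of distributions, indexed by sets of heads.
\begin{itemize}
\item $P_O$ is the ideal distribution with signal set $O$ in which a witness has $W=1$ exactly when its head is in $O$.
\item Under $P'_{O'}$, the false nulls are the heads in $O'$. They are targets, and their witnesses have $W=0$. All other labels are independent fair coins, and the witnesses of a head $i\notin O'$ have $W=\one\{L_i=1\}$.
\end{itemize}
Both satisfy Assumption~\ref{as:local} with $\kappa=1$, taking $K_i$ to be the cell of $i$.

Let $O$, and likewise $O'$, contain each head independently with probability $1/3$. In both mixtures the cells are independent, the witness labels are fair coins independent of everything else, and the pair (label of the head, $W$ of its witnesses) is uniform on
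\[
\{(+1,1),\ (+1,0),\ (-1,0)\}.
\]
The two mixtures therefore give the same distribution of the data. In the first, $O$ is the set of heads of type $(+1,1)$. In the second, $O'$ is the set of heads of type $(+1,0)$. These sets are disjoint functions of the data, so every non-empty $R$ satisfies
\[
\frac{|R\setminus O|}{|R|}+\frac{|R\setminus O'|}{|R|}\ge1.
\]
The two terms are the FDPs under the two mixtures. For FDR control, taking expectations gives $\PP(R\ne\emptyset)\le2\alpha$. For FDX control, one of the terms is at least $1/2>\alpha$, so $\PP(R\ne\emptyset)\le2\gamma$.

Finally, let $f_S(i)=1$ if $i$ is a head and $S$ contains one of its witnesses with $W=1$, and let $f_S(i)=0$ otherwise. Under $P_O$ only members of $O$ receive score $1$. A hypothesis $i\in O$ is held out and misplaced exactly when $S$ misses its whole cell. For a permutation-invariant design this has probability $\theta_k(\Pi)$, so $\Err=\theta_k(\Pi)T_O$.
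\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Condition on the data, suppose that a cutoff $t$ is chosen, and write $q_i=q_i(t)$. For a target $i$, let $C$ be the number of other reported targets. It is a sum of independent Bernoulli variables with $\EE C\ge Q_t-1>0$, so
\[
\EE\,\frac{\one\{i\in R\}}{|R|\vee1}=q_i\int_0^1\EE(x^C)\,dx\le q_i\int_0^1e^{-(1-x)\EE C}\,dx\le\frac{q_i}{Q_t-1}.
\]
By \eqref{eq:sandwich}, $q_i\le v_i(t)$ for true null targets. As in the proof of Theorem~\ref{thm:valid}, Lemma~\ref{lem:key} gives
\[
\sum_{i\in N:L_i=1}q_i\le\Big(c+\lambda\sum_{i:L_i=-1}\min\{1,u_i^+(t)\}\Big)\big(1+(Z-z_0)_+\big).
\]
Hence $\EE(\FDP\mid Y)\le\alpha(1+(Z-z_0)_+)$, and the FDR bound follows.

At the cutoff in the second statement, the sum of the $q_i$ over the targets in $O$ is at least $T_O-\Err/\theta\ge\varepsilon T_O\ge1+c/\alpha$, so this cutoff qualifies. Every $q_i(t)$ is non-increasing in $t$. A qualifying cutoff that maximizes $Q_t$ therefore gives each target at least the same probability.
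\end{proof}

\end{document}
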